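\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\hH}{\widehat H}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}

\begin{document}

\title[Hartman--Grobman theorems without spectral gaps]
{Hartman--Grobman Theorems for Parabolic Equations without Spectral Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a semilinear parabolic equation $u'+Au=F(t,u)$ in a Hilbert
space, with a smooth nonlinearity of order zero, is locally topologically
conjugate to its linearization whenever the linearization has an exponential
dichotomy. The operator $A$ is any self-adjoint operator bounded from below,
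and no gaps in its spectrum are required. This gives the Hartman--Grobman
theorem for reaction-diffusion systems in several space variables. We also
linearize completely continuous injective maps, with injective derivative, at
hyperbolic fixed points. This applies to the time-$t$ maps of the
Navier--Stokes equations.
\end{abstract}

\maketitle

\section{Introduction}

Consider a semilinear equation in a Hilbert space $H$ and its linearization,
\begin{equation}\label{intro}
u'+Au=F(u),\qquad v'+Av=F'(0)v,
\end{equation}
where $A$ is self-adjoint and bounded from below, and $F(0)=0$. Suppose that
the spectrum of $A-F'(0)$ does not meet the imaginary axis.

If $A$ is bounded, the linear equation determines the whole local phase
portrait. By the theorem of D.~Grobman \cite{Gr} and P.~Hartman \cite{Ha}
(see \cite{Pl,Pu} for Banach spaces), there is a homeomorphism $h$ near $0$
that takes solutions of the first equation to solutions of the second.
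K.~Palmer \cite{Pa} extended this to nonautonomous equations with an
exponential dichotomy. The map $h$ is given by an integral over the entire
trajectory, past as well as future. The same method works for groups of
operators \cite{HP}.

If $A$ is unbounded, most initial data have no past, and the formula for $h$
has no meaning. The difficulty is not confined to this formula. For each
$t>0$, a conjugacy must carry the thin set of points that have a past of
length $t$ for one equation onto the corresponding set for the other.
Dichotomies themselves are well understood for noninvertible propagators.
Y.~Latushkin and S.~Montgomery-Smith \cite{LM} characterized them by the
invertibility of the generator of the evolutionary semigroup. We ask whether
a dichotomy still determines the nonlinear dynamics.

In this paper we answer this question for two classes of equations.

First, let $F$ map $H$ into itself and have a Lipschitz derivative. We show in
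Theorem~\ref{main1} that the two semiflows in \eqref{intro} are conjugate
near $0$. Nothing is assumed about the spectrum of $A$, which may be a
half-line, and $F'(0)$ need be neither small nor symmetric. The nonlinearity
may depend on time, in which case the hypothesis is an exponential dichotomy
of the linearization. The theorem applies to reaction-diffusion systems on
$\R^d$ and on closed manifolds in every dimension, and on smooth bounded
domains for $d\le3$.

Second, let $f$ be a completely continuous $C^1$ map with a hyperbolic fixed
point $0$, and suppose that $f$ and $f'(0)$ are one-to-one. We show in
Theorem~\ref{main2} that $f$ is locally conjugate to $f'(0)$. This allows
nonlinearities that contain derivatives. In particular, each time-$t$ map of
the Navier--Stokes equations in dimension two or three can be linearized at
every hyperbolic steady state. For such equations we do not prove that one
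homeomorphism works for all $t$.

The proof of the first theorem has three steps. We use two-point boundary
value problems on a short time interval to construct a bi-Lipschitz change of
variables. In the new variables, the influence of a high mode on a lower one
decays exponentially with the distance between their levels. This property
allows us to extend the equation to a space of formal series on which it is
uniquely solvable in both directions of time. There the classical argument
applies, and the resulting conjugacy preserves $H$. The proof of the second
theorem is topological. It corrects the conjugacy equation step by step, using
the room left in $H$ by the compactness of the range of $f$.

The closest earlier results are due to K.~Lu \cite{Lu}, for scalar
reaction-diffusion equations on an interval, and to P.~Bates and K.~Lu
\cite{BL}, for the Cahn--Hilliard and phase-field equations. They use gaps in
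the spectrum of $A$ to construct invariant manifolds and foliations. Without
gaps an inertial manifold need not exist \cite{EKZ,KZ}. We know of no earlier
Hartman--Grobman theorem for parabolic equations that is free of a gap
condition. For noninvertible systems, the expanding part was linearized in
\cite{AG}, and \cite{St} treats delay equations on an attractor. C.~Foias and
J.-C.~Saut \cite{FS} constructed an injective normalizing map for the
Navier--Stokes equations with potential forces.

Several of our tools come from elsewhere. The change of variables in
Section~2 is a nonlinear analogue of triangular factorization along a chain of
projections \cite{GK}. Short two-point problems are familiar from the theory
of approximate inertial manifolds \cite{DT}. Backward solvability is obtained
with a moving scale of norms, in the manner of \cite{Ov}. Lemma~\ref{klee}
adapts the extension trick of V.~Klee \cite{Kl}, with control along tracks as
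in \cite{AM}.

We use the following notation. All spaces are real, spectra refer to
complexifications, and $\T=\{z:|z|=1\}$. The space of bounded continuous
functions $\R\to X$ is $C_b(X)$. Solutions in $H$ are mild solutions. If a
quantity $X$ depends on $y$, and $\tilde X$ is its value at $\tilde y$, we
write $\del X=X-\tilde X$. A map is \emph{completely continuous} if it takes
weakly convergent sequences to norm convergent ones.

\section{Continuous Time}

Let $A$ be self-adjoint and bounded from below in a Hilbert space $H$. We
consider the equations
\begin{align}
u'+Au&=F(t,u),\label{nl}\\
v'+Av&=B(t)v,\qquad B(t)=F_u(t,0).\label{lin}
\end{align}
Here $F(t,u)\in H$ is defined for $t\in\R$ and $u$ in a ball about $0$, and
$F(t,0)=0$. Throughout this section we assume:
\begin{itemize}
\item[(F)] $F$ and its Fr\'echet derivative $F_u$ are norm continuous in
$(t,u)$, and $F_u$ is bounded and Lipschitz in $u$, uniformly in $t$.
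\end{itemize}

Adding a multiple of the identity to $A$ and to $F$, we may assume that
$A\ge1$. Since the problem is local, we may multiply $F(t,u)-B(t)u$ by a
smooth cut-off function of $\|u\|^2$. Then $F$ is defined on $\R\times H$,
and for some $L\ge1$,
\[
\|F_u(t,u)\|\le L,\qquad \|F_u(t,u)-F_u(t,v)\|\le L\|u-v\|.
\]
Consequently, omitting $t$,
\begin{equation}\label{second}
\|\del[F(a+v)-F(a)]\|\le L\|\del v\|+L\|\del a\|\,\|\tilde v\|.
\end{equation}

Fix $\tau=(60L)^{-2}$. Let $P_n$ be the spectral projection of $A$ for
$[1,n]$, and let $Q_n=I-P_n$. An integer $M\ge2$ will be chosen later. Put
\[
\Pi_M=P_M,\qquad \Pi_n=P_n-P_{n-1}\quad(n>M),\qquad y_n=\Pi_ny .
\]
The constants $C$ do not depend on $M$, $n$ or $t$.

In Subsections~2.1 and 2.2 we transform \eqref{nl}. In Subsection~2.3 we
extend the transformed equation to a flow. The dichotomy is used only in
Subsection~2.4.

\subsection{Two-Point Problems}

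For a continuous function $w$ on $[0,\tau]$ let
$|w|_n=\sup_s e^{ns}\|w(s)\|$. Given $q\in Q_nH$ and $p\in P_nH$, consider
\begin{equation}\label{bvp}
w'+Aw=\phi,\qquad Q_nw(0)=q,\qquad P_nw(\tau)=p.
\end{equation}

\begin{lem}\label{two}
If \eqref{bvp} holds and $\|\phi(s)\|\le L\|w(s)\|+\psi(s)$, then
\[
|w|_n\le 2\|q\|+2e^{n\tau}\|p\|+2\tau|\psi|_n .
\]
If $\Psi(s,w)$ is continuous and $L$-Lipschitz in $w$, then \eqref{bvp} with
$\phi(s)=\Psi(s,w(s))$ has a unique solution. It depends continuously on $p$,
$q$ and $\Psi$.
\end{lem}

\begin{proof}
Problem \eqref{bvp} is equivalent to
\begin{equation}\label{duh}
w(s)=e^{-sA}q+e^{(\tau-s)A}p+\int_0^se^{-(s-r)A}Q_n\phi(r)\,dr
-\int_s^\tau e^{(r-s)A}P_n\phi(r)\,dr .
\end{equation}
Hence $|w|_n\le\|q\|+e^{n\tau}\|p\|+\tau|\phi|_n$. Since $L\tau\le1/2$, the
estimate follows, and the contraction principle gives the rest.
\end{proof}

\begin{lem}\label{sum}
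For any finite family of continuous functions $\phi^n:[0,\tau]\to H$,
\[
\Big\|\sum_n\int_0^\tau e^{sA}P_n\phi^n(s)\,ds\Big\|
\le2\sqrt\tau\,\Big(\sum_n|\phi^n|_n^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $X_n=e^{s(A-n)}P_n$ with $0<s\le\tau$. By the spectral theorem,
$\|\sum X_n^2\|\le(1-e^{-2s})^{-1}\le1/s$. Therefore
$\|\sum X_n\xi_n\|\le s^{-1/2}(\sum\|\xi_n\|^2)^{1/2}$. Take
$\xi_n=e^{ns}\phi^n(s)$ and integrate.
\end{proof}

We now fix $t$ and construct the change of variables. Let $\|y\|\le1$. We
define solutions $u^n(s)$, $n\ge M$, of the equation $u'+Au=F(t+s,u)$ by
\[
u^M(0)=y_M,\qquad Q_nu^{n+1}(0)=y_{n+1},\qquad
P_nu^{n+1}(\tau)=P_nu^n(\tau).
\]
Put $a^n=u^n(0)$ and $v^n=u^{n+1}-u^n$. By induction, $a^n\in P_nH$ and
$\Pi_na^n=y_n$. Thus $v^n$ solves \eqref{bvp} with $q=y_{n+1}$, $p=0$, and
$\phi=\phi^n:=F(u^{n+1})-F(u^n)$.

\begin{lem}\label{change}
The limit $V_t(y)=\lim a^n$ exists, $V_t(0)=0$, and $V_t-I$ is
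$\frac12$-Lipschitz on the unit ball. For $y,\tilde y$ in this ball,
\begin{equation}\label{est1}
|v^n|_n\le2\|y_{n+1}\|,\qquad
|\del u^n|_0\le3\|P_n\del y\|,\qquad
|\del v^n|_n\le8\|P_{n+1}\del y\|.
\end{equation}
\end{lem}

\begin{proof}
The first estimate follows from Lemma~\ref{two}. By \eqref{duh},
\begin{equation}\label{an}
a^n=P_ny-\sum_{M\le m<n}\int_0^\tau e^{sA}P_m\phi^m(s)\,ds .
\end{equation}
Since $|\phi^m|_m\le2L\|y_{m+1}\|$, Lemma~\ref{sum} shows that $a^n$
converges.

Let $d_n=|\del u^n|_0$. Gronwall's inequality gives $d_n\le2\|\del a^n\|$. By
\eqref{second} and Lemma~\ref{two},
\begin{align*}
|\del v^m|_m&\le2\|\del y_{m+1}\|+2d_m\|\tilde y_{m+1}\|,\\
|\del\phi^m|_m&\le2L\|\del y_{m+1}\|+4Ld_m\|\tilde y_{m+1}\|.
\end{align*}
Suppose that $d_m\le3\|P_m\del y\|$ for $M\le m<n$. Then \eqref{an} and
Lemma~\ref{sum} give
\[
\|\del a^n-P_n\del y\|\le2\sqrt\tau\,(2L+12L)\|P_n\del y\|
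\le\tfrac12\|P_n\del y\|.
\]
Hence $d_n\le3\|P_n\del y\|$, which completes the induction. The last estimate
in \eqref{est1} follows, and letting $n\to\infty$ gives the Lipschitz bound.
\end{proof}

It follows that $V_t^{-1}$ is defined and $2$-Lipschitz on the ball
$\|x\|<1/2$. Let $u=\lim u^n$ be the solution with $u(0)=V_t(y)$. By
construction,
\begin{equation}\label{char}
Q_nu^n(0)=0,\qquad P_nu^n(\tau)=P_nu(\tau).
\end{equation}
By Lemma~\ref{two}, these conditions determine $u^n$ from $u$.

\subsection{The Transformed Equation}

Let $\zeta^n$ be the solution of the linear two-point problem
\begin{equation}\label{zeta}
\begin{gathered}
\zeta'+A\zeta=F_u(t+s,u^n(s))\zeta,\qquad Q_n\zeta(0)=-Q_nF(t,a^n),\\
P_n\zeta(\tau)=P_n\big[F(t+\tau,u(\tau))-F(t+\tau,u^n(\tau))\big].
\end{gathered}
\end{equation}
For $\|y\|\le1$ define
\[
W_n(t,y)=\Pi_n\big[F(t,a^n)+\zeta^n(0)\big],\qquad n\ge M.
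\]
These functions are continuous, and $W_n(t,0)=0$.

We regard $W=\sum W_n$ as an element of the space
$\hH=\prod_{n\ge M}\Pi_nH$ of formal series, which carries the product
topology. Equations in $\hH$ are understood componentwise. This makes sense
because $A$ is bounded on each $\Pi_nH$. Let $H_-\subset\hH$ be the space with
the norm $\|y\|_-=\|A^{-3/4}y\|$.

\begin{lem}\label{field}
Let $u(t)$ solve \eqref{nl} on an interval, with $\|u(t)\|<1/2$. Then
$y(t)=V_t^{-1}(u(t))$ satisfies
\begin{equation}\label{yeq}
y'+Ay=W(t,y).
\end{equation}
Moreover, for $y,\tilde y$ in the unit ball,
\begin{gather}
\|\del W_n\|\le C\sum_{m\ge n}e^{-(m-n)\tau}\|P_m\del y\|,\label{band}\\
\|\del[W(t,y)-P_MF(t,P_My)]\|_-\le CM^{-1/4}\|\del y\|.\label{small}
\end{gather}
\end{lem}

\begin{proof}
Let $u^n_t$ be the solution $u^n$ attached to the time $t$ and the point
$y(t)$, continued to $s>\tau$. By \eqref{char}, $a^n(t)=u^n_t(0)$ is
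continuous in $t$. For small $\eps>0$ put
$z_\eps(s)=u^n_{t+\eps}(s)-u^n_t(s+\eps)$. Since $a^n\in P_nH$,
\[
u^n_t(\eps)=a^n(t)+\eps\big[-Aa^n(t)+F(t,a^n(t))\big]+o(\eps).
\]
Together with \eqref{char} at the times $t$ and $t+\eps$, this gives
\begin{align*}
Q_nz_\eps(0)&=-\eps\,Q_nF(t,a^n(t))+o(\eps),\\
P_nz_\eps(\tau)&=P_n\big[u(t+\tau+\eps)-u^n_t(\tau+\eps)\big]
=\eps\,P_n\zeta^n(\tau)+o(\eps).
\end{align*}
By Lemma~\ref{two}, $z_\eps=O(\eps)$. Being a difference of two solutions,
$z_\eps$ solves a linear equation, whose coefficient tends to
$F_u(t+s,u^n_t(s))$ uniformly in $s$. Hence $z_\eps/\eps\to\zeta^n$.

Now $a^n(t+\eps)=u^n_t(\eps)+z_\eps(0)$. So $a^n$ has the right derivative
$-Aa^n+F(t,a^n)+\zeta^n(0)$. This is continuous in $t$, and thus $a^n$ is of
class $C^1$. Applying $\Pi_n$, we obtain \eqref{yeq}.

Denote the sum in \eqref{band} by $\rho_n$, so that
$\|P_n\del y\|\le\rho_n\le C\|\del y\|$. Since $u-u^n=\sum_{m\ge n}v^m$, the
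estimates \eqref{est1} give
\[
e^{n\tau}\|(u-u^n)(\tau)\|\le C,\qquad
e^{n\tau}\|\del(u-u^n)(\tau)\|\le C\rho_n .
\]
Let $q$ and $p$ be the boundary data in \eqref{zeta}. By \eqref{second} and
\eqref{est1},
\[
\|q\|+e^{n\tau}\|p\|\le C,\qquad \|\del q\|+e^{n\tau}\|\del p\|\le C\rho_n .
\]
Lemma~\ref{two} gives $|\zeta^n|_n\le C$. We apply it again to $\del\zeta^n$,
with $\psi=Ld_n\|\tilde\zeta^n\|$, and obtain $|\del\zeta^n|_n\le C\rho_n$.
This proves \eqref{band}.

To prove \eqref{small}, note first that by \eqref{band},
\[
\|Q_M\del W\|_-^2\le C\sum_{n>M}(n-1)^{-3/2}\|\del y\|^2
\le CM^{-1/2}\|\del y\|^2 .
\]
The remaining component of $W-P_MF(t,P_My)$ is
\[
P_M\zeta^M(0)=e^{\tau A}p-\int_0^\tau e^{sA}P_M\phi(s)\,ds,
\qquad \phi=F_u(u^M)\zeta^M .
\]
Here $e^{M\tau}\|\del p\|+|\del\phi|_M\le C\|\del y\|$. Also
\[
\|A^{-3/4}e^{s(A-M)}P_M\|\le(2/M)^{3/4}+e^{-sM/2}.
\]
Therefore $\|P_M\del\zeta^M(0)\|_-\le CM^{-3/4}\|\del y\|$.
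\end{proof}

\subsection{Solving Backward in Time}

Let $0<r\le1$. Let $\theta$ be equal to $1$ on $[0,\frac12]$, equal to $0$ on
$[1,\infty)$, and affine in between. Define $\chi:\hH\to H$ by
\[
\chi(y)_n=\theta(\|P_ny\|/r)\,y_n .
\]
Then $\|\chi(y)\|\le r$ for all $y$, and $\chi(y)=y$ if $\|y\|\le r/2$.
Moreover,
\begin{equation}\label{chi}
\|P_n\del\chi\|\le4\|P_n\del y\|.
\end{equation}
Indeed, let $\hat y_n=y_n$ if $\|P_ny\|<r$, and $\hat y_n=0$ otherwise, so
that $\|\hat y\|\le r$. According to which of the two values of $\theta$ is
the larger, we find
\[
\|\del\chi_n\|\le\|\del y_n\|+\frac2r\|P_n\del y\|
\max\big(\|\hat y_n\|,\|\hat{\tilde y}_n\|\big).
\]
Taking the $\ell_2$-norm over the indices up to $n$ gives \eqref{chi}.

Put $B_M(t)=P_MB(t)P_M$ and $N(t,y)=W(t,\chi(y))-B_M(t)\chi(y)$. The equation
\begin{equation}\label{ext}
y'+Ay=B_M(t)y+N(t,y)
\end{equation}
is defined on all of $\hH$. It coincides with \eqref{yeq} for $\|y\|\le r/2$.
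Lemma~\ref{field} and \eqref{chi} give
\begin{gather}
\|\del N_n\|\le C\sum_{m\ge n}e^{-(m-n)\tau}\min(1,\|P_m\del y\|),\label{N1}\\
\|N\|_-\le\eta r,\qquad \|\del N\|_-\le\eta\|\del y\|
\quad\text{if }\del y\in H,\label{N2}
\end{gather}
where $\eta=4Lr+CM^{-1/4}$. If $F$ is linear in $u$, the term $4Lr$ can be
omitted. The components $N_n$ are uniformly bounded and continuous. Hence
$N:\R\times\hH\to H_-$ is continuous.

\begin{lem}\label{flow}
For any $s\in\R$ and $y^0\in\hH$, equation \eqref{ext} has a solution on $\R$
with $y(s)=y^0$. Any solution on an interval with this value at $s$ is a
restriction of it.

If $y^j,\tilde y^j$ are solutions and $y^j(s_j)-\tilde y^j(s_j)\to0$ in
$\hH$, then $y^j(s_j+t)-\tilde y^j(s_j+t)\to0$ in $\hH$, uniformly for $t$ in
bounded sets.
\end{lem}

\begin{proof}
Let $U(t,s)$, $t,s\in\R$, be the propagator of $y'+Ay=B_M(t)y$ on $\hH$. It
commutes with $P_n$ for $n\ge M$, and $\|P_nU(t,s)\|\le e^{(n+L)|t-s|}$.
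Introduce the norms
\[
[w]_\sigma=\sup_{n\ge M}e^{-\sigma n}\|P_nw\|.
\]
Then $[U(t,s)w]_{\sigma+|t-s|}\le e^{L|t-s|}[w]_\sigma$. For
$\tau/4\le\sigma\le\tau/2$, estimate \eqref{N1} gives
\[
\|P_n\del N\|\le C\sum_{k\le n}\sum_{m\ge k}e^{-(m-k)\tau}e^{\sigma m}
[\del y]_\sigma\le Ce^{\sigma n}[\del y]_\sigma .
\]
Thus $[\del N]_\sigma\le C[\del y]_\sigma$. Also $[N]_\sigma\le C$.

Write $y(t)=U(t,s)y^0+\omega(t)$. Then \eqref{ext} becomes
\begin{equation}\label{fix}
\omega(t)=\int_s^tU(t,t')N\big(t',U(t',s)y^0+\omega(t')\big)\,dt' .
\end{equation}
Consider the functions $\omega$ on $|t-s|\le\tau_0\le\tau/4$ that have
continuous components and finite norm
$\sup_t[\omega(t)]_{\tau/4+|t-s|}$. Every solution of \eqref{fix} belongs to
this Banach space, because $[N]_\sigma\le C$. The right side of \eqref{fix}
has Lipschitz constant at most $C\tau_0$ in it. For small $\tau_0$,
independent of $s$ and $y^0$, we obtain existence and uniqueness on either
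side of $s$.

If $y^0$ is changed and $\omega$ is kept fixed, then by \eqref{N1} the right
side of \eqref{fix} changes in norm by at most
\[
C\sup_ne^{-\tau n/4}\sum_{k\le n}\sum_{m\ge k}e^{-(m-k)\tau}
\min\big(1,e^{(m+L)\tau}\|P_m\del y^0\|\big).
\]
By dominated convergence, this tends to $0$ as $\del y^0\to0$ in $\hH$. This
proves the last assertion for $|t|\le\tau_0$. Iterating in steps of length
$\tau_0$ completes the proof.
\end{proof}

\subsection{Linearization}

We say that \eqref{lin} has an \emph{exponential dichotomy} if its propagator
is hyperbolic in the sense of \cite[Definition~3.2]{LM}. This means that there
is a bounded, strongly continuous family of projections that commutes with the
propagator. On their ranges the propagator contracts exponentially, and on
their kernels it is invertible and expands exponentially. For separable $H$,
this is equivalent to the invertibility of the generator of the evolutionary
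semigroup on $L_2(\R;H)$ \cite[Theorem~3.4]{LM}. For constant $B$, it holds if
and only if $\sigma(A-B)\cap i\R=\emptyset$.

We use only the following standard consequence of the Green's function
formula (see \cite[Section~7.6]{He}). For each $\phi\in C_b(H)$, the equation
$w'+Aw-B(t)w=\phi$ has exactly one solution $w=\G\phi\in C_b(H)$, and the
operator $\G$ is bounded.

\begin{lem}\label{green}
Suppose that \eqref{lin} has an exponential dichotomy. Then for all large $M$
and each $\phi\in C_b(H_-)$, the equation
\[
w'+Aw-B_M(t)w=\phi
\]
has exactly one solution $w=\G_M\phi\in C_b(H)$. The norms of the operators
$\G_M:C_b(H_-)\to C_b(H)$ are bounded by a constant $\Gamma$ independent of
$M$.
\end{lem}

\begin{proof}
Let $(\G_0\phi)(t)=\int_{-\infty}^te^{-(t-s)A}\phi(s)\,ds$. This operator is
bounded from $C_b(H_-)$ to $C_b(H)$, and $\|Q_M\G_0\|\le1/M$ on $C_b(H)$. We
have
\[
\G=\G_0+\G B\G_0=\G_0+\G_0B\G .
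\]
So $\G$ extends to a bounded solution operator $C_b(H_-)\to C_b(H)$, and
$\|\G Q_M\|+\|Q_M\G\|\le C/M$ on $C_b(H)$.

Let $R=B-B_M=Q_MB+P_MBQ_M$. The equation in the lemma is equivalent to
$(I+\G R)w=\G\phi$. The bounds above give $\|\G R\G\|\le C/M$, and hence
$\|(\G R)^2\|\le1/2$ for large $M$. Then
$(I+\G R)^{-1}=(I-\G R)(I-(\G R)^2)^{-1}$ exists and is bounded uniformly in
$M$.
\end{proof}

\begin{thm}\label{main1}
Let $A$ be a self-adjoint operator bounded from below, and let $F$ satisfy
{\rm(F)}. Suppose that \eqref{lin} has an exponential dichotomy. Then there
are an open ball $\mathcal B$ about $0$ and homeomorphisms $h_t$, $t\in\R$, of
$\mathcal B$ onto open subsets of $H$, with $h_t(0)=0$, such that:
\begin{itemize}
\item[1)] if $u(t)$ solves \eqref{nl} on an interval and stays in
$\mathcal B$, then $h_t(u(t))$ solves \eqref{lin} on this interval;
\item[2)] the maps $h_t$ and $h_t^{-1}$ are uniformly continuous, uniformly in
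$t$, and the sets $h_t(\mathcal B)$ contain a common ball about $0$;
\item[3)] if $F$ does not depend on $t$, or is periodic in $t$, then the same
is true of $h_t$.
\end{itemize}
\end{thm}

\begin{proof}
Choose $M$ large and $r\le1/4$ small, so that $\eta\Gamma\le1/8$. We first
conjugate \eqref{ext} to the linear equation
\begin{equation}\label{ref}
z'+Az=B_M(t)z .
\end{equation}

Let $y(\cdot)$ be a solution of \eqref{ext} on $\R$, and let
$w=\G_MN(\cdot,y(\cdot))$. Then $z=y-w$ is the only solution of \eqref{ref}
with $y-z\in C_b(H)$. Conversely, let $z(\cdot)$ solve \eqref{ref}. By
\eqref{N2}, the equation $w=\G_MN(\cdot,z+w)$ has exactly one solution in
$C_b(H)$. So $y=z+w$ is the only solution of \eqref{ext} with
$y-z\in C_b(H)$.

By Lemma~\ref{flow}, solutions on $\R$ correspond bijectively to their values
at time $t$. Hence $k_t:y(t)\mapsto z(t)$ is a well-defined bijection of
$\hH$. We have $k_t(0)=0$, and
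\begin{equation}\label{disp}
\|k_t(y)-y\|\le\Gamma\eta r\le r/8 .
\end{equation}
In particular, $k_t$ restricts to a bijection of $H$.

To prove continuity, fix $t_0$ and let
$\beta(t)=\exp(-\sqrt{1+(t-t_0)^2}/2\Gamma)$. If $w=\G_M\phi$, then
$\beta w=\G_M(\beta\phi+\beta'w)$, and $|\beta'|\le\beta/2\Gamma$. Therefore
\begin{equation}\label{weight}
\sup_t\beta(t)\|w(t)\|\le2\Gamma\sup_t\beta(t)\|\phi(t)\|_- .
\end{equation}
Let $\del y(t_0)\to0$, where $t_0$ may vary. By Lemma~\ref{flow} and
\eqref{N1}, $\|\del N(t)\|_-\to0$ uniformly for bounded $t-t_0$. Since $N$ is
bounded, \eqref{weight} gives $\|\del w(t_0)\|\to0$. For the inverse map, let
$\del z(t_0)\to0$ and write
\[
\del N=[N(z+w)-N(z+\tilde w)]+[N(z+\tilde w)-N(\tilde z+\tilde w)].
\]
The first term is absorbed into the left side of \eqref{weight}, because
$2\Gamma\eta\le1/4$. The second tends to $0$ as before. Thus $k_t$ and
$k_t^{-1}$ are uniformly continuous on $H$, uniformly in $t$.

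Now carry out the whole construction with $B(t)u$ in place of $F(t,u)$, with
the same $L$ and $M$, and with $r=1$. This is allowed because the term $4Lr$
is absent from $\eta$. Denote the resulting maps by $V^0_t$, $W^0$ and
$k^0_t$. The maps $V^0_t$ and $W^0$ are linear, and $V_t^0$ is an isomorphism
of $H$. Equation \eqref{ref} is the same in both constructions. Define
\[
h_t=V^0_t\circ(k^0_t)^{-1}\circ k_t\circ V_t^{-1}
\quad\text{on }\mathcal B=\{u:\|u\|<r/4\}.
\]
We decrease $r$ at the outset if necessary, so that the cut-off of $F$ has no
effect on $\mathcal B$. The set $V_t^{-1}(\mathcal B)$ is open and contains
the ball of radius $r/6$. So 2) follows from what we have proved. All the
constructions commute with translations of time, which gives 3).

Let $u(t)\in\mathcal B$ solve \eqref{nl} on $[s,s']$. Then
$y(t)=V_t^{-1}(u(t))$ has norm less than $r/2$, and so it solves \eqref{ext}.
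Hence $y^0(t)=(k^0_t)^{-1}k_t(y(t))$ solves the equation \eqref{ext} of the
second construction. By \eqref{disp}, $\|y^0(t)\|\le r/2+r/8+1/8<1/2$.
Therefore $y^0$ solves the linear equation $y'+Ay=W^0(t,y)$.

Let $v$ be the solution of \eqref{lin} with $v(s)=V_s^0y^0(s)$. By
Lemma~\ref{field} and linearity, $(V^0_t)^{-1}v(t)$ solves the same equation
as $y^0$, with the same value at $s$. After multiplication by a small
constant, both functions stay in the ball of radius $1/2$. They then coincide
by Lemma~\ref{flow}. Thus $h_t(u(t))=v(t)$, and 1) is proved.
\end{proof}

\begin{cor}
Let $D$ be a positive diagonal matrix and let $f$ be smooth. Let $u_*$ be a
smooth stationary solution of the system
\[
u_t=D\Delta u+f(x,u),
\]
such that the linearization at $u_*$ has no spectrum on $i\R$. Then near $u_*$
the semiflow is topologically conjugate to its linearization in each of the
following cases:
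\begin{itemize}
\item[1)] on a closed manifold of dimension $d$, in the Sobolev space $H^k$
with an integer $k>d/2$;
\item[2)] on $\R^d$, in $u_*+H^k$ with an integer $k>d/2$, if $u_*$ and its
derivatives are bounded, and the derivatives of $f$ are bounded for bounded
$u$;
\item[3)] on a smooth bounded domain with $d\le3$ and the Dirichlet condition,
in $H^2\cap H^1_0$.
\end{itemize}
\end{cor}

\begin{proof}
In each case the space is a Banach algebra, and
$F(u)=f(x,u_*+u)-f(x,u_*)$ is a smooth map of it into itself, with derivatives
bounded on bounded sets. The operator $A=-D\Delta$ is self-adjoint for an
equivalent Hilbert norm.
\end{proof}

\section{Discrete Time}

Lemma~\ref{two} holds uniformly in $n$ because $F$ does not lose derivatives.
For equations with convection we use a different method. In Subsection~3.1 we
prove an extension lemma for homeomorphisms. In Subsection~3.2 we use it to
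linearize completely continuous maps.

\subsection{Extension of Homeomorphisms}

Let $Y$ be an infinite-dimensional Hilbert space with an orthonormal basis
$(e_j)_{j\ge1}$. In this subsection $P_N$ is the projection onto the span of
$e_1,\dots,e_N$, and $Q_N=I-P_N$. We write $D_r$ for the closed ball of radius
$r$ in $Y$. Let $\Xi$ be a compact metric space of parameters.

\begin{defn}
A family $g=(g_\xi)_{\xi\in\Xi}$ of bijections of $Y$ is \emph{admissible} if
$g_\xi(y)-y$ and $g_\xi^{-1}(y)-y$ are bounded and completely continuous
functions of $(\xi,y)$. An \emph{isotopy} is an admissible family
$\Phi^t_\xi$, with parameters in $[0,1]\times\Xi$, such that $\Phi^0_\xi=I$.

A path in $Y$ is \emph{$(g,\eps)$-small over $\xi$} if both the path and its
image under $g_\xi$ have diameter less than $\eps$.
\end{defn}

Compositions and inverses of admissible families are admissible.

We will use Dugundji's theorem \cite{D}: a continuous map from a closed subset
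of a metric space into a normed space has a continuous extension with values
in the convex hull of its range. We apply it to $\Xi\times Y$, where $Y$
carries the weaker norm $|y|=\sum2^{-j}|\langle y,e_j\rangle|$. Functions that
are continuous for this metric are completely continuous.

\begin{lem}\label{klee}
Let $g$ be admissible, let $K$ be a compact metric space, and let
$\pi:K\to\Xi$ be continuous. Let $a_t(c)\in Y$ be norm continuous in
$(t,c)\in[0,1]\times K$. Suppose that the maps $(\pi,a_0)$ and $(\pi,a_1)$ are
one-to-one, and that each path $t\mapsto a_t(c)$ is $(g,\eps)$-small over
$\pi(c)$. Then there is an isotopy $\Phi$ such that:
\begin{itemize}
\item[1)] $\Phi^1_{\pi(c)}(a_0(c))=a_1(c)$ for all $c\in K$;
\item[2)] every path $t\mapsto\Phi^t_\xi(y)$ has diameter less than $\eps$,
and is $(g,\eps)$-small over $\xi$ if it meets $D_3$.
\end{itemize}
\end{lem}

\begin{proof}
By compactness, the given paths are $(g,\eps')$-small for some $\eps'<\eps$.
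Fix $\eps''\in(\eps',\eps)$, and let $\del>0$ be small. Choose an integer $J$
so that $\|a_t-a_s\|\le\del$ for $|t-s|\le1/J$. Then choose $N>1/\del$ so that
$\|Q_Na_t(c)\|\le\del/J$ for all $t$ and $c$.

There is a closed infinite-dimensional subspace $S\subset Q_NY$ that meets the
linear span of the points $a_t(c)$ only at $0$. Indeed, the numbers
$\nu_n=\sup_{t,c}\|Q_na_t(c)\|$ tend to $0$. Hence there are unit vectors
$f_1,f_2,\dots$ in $Q_NY$, with disjoint supports in the basis, such that for
each $k$ the sequence $\|Q_nf_k\|$ is not $O(\nu_n)$. Let $S$ be their closed
span. For $0\ne y\in S$ the sequence $\|Q_ny\|$ is not $O(\nu_n)$, whereas it
is $O(\nu_n)$ for $y$ in the span of the points $a_t(c)$.

Let $E$ be the orthogonal projection onto $S$, and let $E'=I-E$. Then
$\|Ea_t\|\le\del$. Let $m(c)$ be the image of $a_0(c)$ under an injective
bounded operator $Y\to S$, scaled so that $\|m(c)\|\le\del$. The three maps
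\[
(\pi,E'a_0),\qquad(\pi,E'a_1),\qquad(\pi,m)
\]
are continuous and one-to-one on $K$, so they embed $K$ in $\Xi\times Y$. By
Dugundji's theorem there are bounded maps $\alpha_0,\alpha_1$ into $S$ and
$\gamma_0,\dots,\gamma_J$ into $S^\perp$, continuous on $\Xi\times Y$ for the
weaker metric, such that
\[
\alpha_i(\pi(c),E'a_i(c))=m(c)-Ea_i(c),\qquad
\gamma_j(\pi(c),m(c))=E'a_{j/J}(c).
\]
They satisfy $\|\alpha_i\|\le2\del$ and $\|Q_N\gamma_j\|\le\del/J$.

Let $\gamma(t;\xi,m)$ be the polygonal path with vertices $\gamma_j(\xi,m)$ at
the times $j/J$. For $(\xi,m)=(\pi(c),m(c))$ it lies within $2\del$ of
$a_t(c)$. Hence it is $(g,\eps'')$-small over $\xi$ if $\del$ is small. The
pairs $(\xi,m)$ for which $\gamma$ is $(g,\eps'')$-small over $\xi$ form an
open set. Take a continuous function $\theta_1$ with values in $[0,1]$ that
vanishes outside this set and equals $1$ at all points $(\pi(c),m(c))$. Let
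$\theta_2(s)=\max(0,1-s/\del)$.

The isotopy $\Phi$ consists of three successive motions. First, move $y$ along
a segment to $y+\alpha_0(\xi,E'y)$. Second, follow for $0\le t\le1$ the
equation
\[
\dot z=\theta_1(\xi,Ez)\,
\theta_2\big(\|P_N(z-\gamma(t;\xi,Ez))\|\big)\,\dot\gamma(t;\xi,Ez).
\]
Third, move $z$ along a segment to $z-\alpha_1(\xi,E'z)$.

The first and third motions preserve $E'z$, so they are isotopies. The second
preserves $Ez$. For fixed $(\xi,Ez)$ it is governed by a Lipschitz equation
for $P_Nz$. Its displacement is a combination of the vectors
$\gamma_{j+1}-\gamma_j$, with coefficients in $[0,1]$ that depend continuously
on $P_Nz$, $\theta_1$ and the $\gamma_j$. So it is also an isotopy. Since
$P_Nm(c)=0$, over $\pi(c)$ the three motions give
\[
a_0(c)\mapsto E'a_0(c)+m(c)\mapsto E'a_1(c)+m(c)\mapsto a_1(c).
\]
This proves 1).

Let $z_t$ be any path of $\Phi$. The first and third motions do not change
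$P_Nz$. Each of the three changes $Q_Nz$ by at most $2\del$. If the point does
not move during the second motion, the path has diameter at most $4\del$.
Otherwise the corresponding path $\gamma$ is $(g,\eps'')$-small, and for each
$t$ there is an $s$ with $\|P_N(z_t-\gamma(s))\|\le\del$. For two such pairs
$(t,s)$ and $(t',s')$ we get
\[
\|(z_t-z_{t'})-(\gamma(s)-\gamma(s'))\|\le10\del .
\]
Finally, $g_\xi-I$ is uniformly continuous from the weak topology to the norm
topology on bounded sets, uniformly in $\xi$. Since $N>1/\del$, the difference
$(g_\xi-I)(z_t)-(g_\xi-I)(\gamma(s))$ tends to $0$ with $\del$, uniformly over
the paths that meet $D_3$. So 2) holds if $\del$ is small enough.
\end{proof}

\subsection{Linearization}

\begin{thm}\label{main2}
Let $f$ be a $C^1$ map from a neighborhood of $0$ in a separable Hilbert space
$H$ into $H$, with $f(0)=0$. Let $T=f'(0)$. Suppose that $f$ is completely
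continuous and one-to-one on a closed ball about $0$, that $T$ is one-to-one,
and that $\sigma(T)\cap\T=\emptyset$. Then there is a homeomorphism $h$
between two neighborhoods of $0$ such that $h(0)=0$ and
\[
h(f(u))=Th(u)\quad\text{for all $u$ near $0$.}
\]
\end{thm}

\begin{proof}
The finite-dimensional case is classical, so let $\dim H=\infty$. The operator
$T$ is compact, being the derivative of a compact map. Write $H=X\oplus Y$,
where $X$ is the finite-dimensional unstable subspace and $Y$ is the stable
subspace. Choose equivalent Hilbert norms on $X$ and $Y$ for which
$\|T_X^{-1}\|$ and $\|T_Y\|$ are at most $\kappa<1$. On $H$ we use the maximum
of the two norms. Fix $\eps>0$ so small that
\[
q=\kappa+\eps<1,\qquad \kappa^{-1}-\eps>1,\qquad
\frac{2\eps}{1-q}\le\frac12 .
\]
After rescaling, the hypotheses hold on the closed unit ball, and $f-T$ is
$\eps$-Lipschitz there.

We first linearize the unstable coordinate. Let $\rho$ be the nearest point
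projection of $X$ onto its unit ball, and let $n(x,y)=(f-T)(\rho x,y)$. The map
$\tilde f=T+n$ is completely continuous and takes $Z=X\times D_1$ into itself.
For $z=(x,y)\in Z$ put
\[
\xi(z)=x+\sum_{k\ge0}T_X^{-k-1}n_X(\tilde f^k(z)).
\]
Then $\xi$ is completely continuous, $\xi\circ\tilde f=T_X\xi$, and
$\|\xi(z)-x\|\le\eps\kappa/(1-\kappa)\le1/2$.

Suppose that $\|\del x\|>\|\del y\|$ for two points of $Z$. This inequality
persists under $\tilde f$, and $\|\del x\|$ grows at each step by a factor of
at least $\kappa^{-1}-\eps$. On the other hand, if the two points have the
same $\xi$, then $\|\del x\|\le1$ along their orbits. Hence $\del\xi=0$
implies $\|\del x\|\le\|\del y\|$.

It follows that $x\mapsto\xi(x,y)$ is one-to-one for each $y$. It is onto by
Brouwer's theorem. As $\dim X<\infty$, the inverse $x(\xi,y)$ is completely
continuous. So $(\xi,y)$ is a system of topological coordinates on $Z$, in
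which
\[
\tilde f(\xi,y)=(T_X\xi,f_\xi(y)).
\]
The map $f_\xi$ is $q$-Lipschitz on $D_1$, and $f_\xi(y)$ is completely
continuous in $(\xi,y)$. Also $\|f_\xi(y)-Ty\|\le\eps$. On the ball
$\Xi=\{\xi:\|\xi\|\le1/2\}$ we have $\|x\|\le1$. There $\tilde f=f$, and so
$f_\xi$ is one-to-one.

It remains to linearize the maps $f_\xi$. Write $\xi^-=T_X^{-1}\xi$, and note
that $\xi^-\in\Xi$ for $\xi\in\Xi$. Put
\[
\eps_k=2\eps q^k,\qquad r_0=1,\qquad r_{k+1}=r_k-\eps_k .
\]
Then $\sum\eps_k\le1/2$ and $r_k\ge1/2$. Let $K_k=\Xi\times D_{r_k}$, with the
weak topology on the ball, and let $\pi(\xi,y)=\xi$. We construct by induction
admissible families $h^k$, with inverses $g^k$, that have the following
properties:
\begin{itemize}
\item[(i)] $\|h^k_\xi(y)-y\|\le\sum_{j<k}\eps_j$ for all $\xi$ and $y$;
\item[(ii)] for $(\xi,y)\in K_k$, the points $h^k_\xi(f_{\xi^-}(y))$ and
$Th^k_{\xi^-}(y)$ are joined by a path that is $(g^k,\eps_k)$-small over
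$\xi$, and these paths form a norm continuous homotopy on $K_k$.
\end{itemize}
For $k=0$ we take $h^0=I$ and straight segments.

Suppose that $h^k$ is given. Since $f_{\xi^-}$ and $T$ are one-to-one,
Lemma~\ref{klee} applies to the homotopy in (ii). Let $\Phi$ be the resulting
isotopy, and put $h^{k+1}=\Phi^1\circ h^k$. Then (i) holds for $k+1$, and
\begin{equation}\label{step}
h^{k+1}_\xi\circ f_{\xi^-}=T\circ h^k_{\xi^-}\quad\text{on }D_{r_k}.
\end{equation}
Moreover, by part 2) of the lemma,
\begin{equation}\label{cauchy}
\|h^{k+1}-h^k\|<\eps_k\ \text{ on }\Xi\times Y,\qquad
\|g^{k+1}-g^k\|<\eps_k\ \text{ on }\Xi\times D_3 .
\end{equation}

For $(\xi,y)\in K_{k+1}$ consider the paths
\[
z_t=\Phi^t_{\xi^-}(h^k_{\xi^-}(y)),\qquad y_t=g^k_{\xi^-}(z_t).
\]
Since $z_0\in D_3$, both have diameter less than $\eps_k$. In particular,
$y_t$ stays in $D_{r_k}$. By \eqref{step}, the path $Tz_t$ joins
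$h^{k+1}_\xi(f_{\xi^-}(y))$ to $Th^{k+1}_{\xi^-}(y)$, and
\[
g^{k+1}_\xi(Tz_t)=f_{\xi^-}(y_t).
\]
Both $Tz_t$ and $f_{\xi^-}(y_t)$ have diameter less than
$q\eps_k=\eps_{k+1}$. Since $T$ is compact, $Tz_t$ is norm continuous on
$[0,1]\times K_{k+1}$. This proves (ii) for $k+1$.

By \eqref{cauchy}, $h^k$ and $g^k$ converge uniformly on $\Xi\times D_3$ to
continuous maps $h$ and $g$. Both are within $1/2$ of the identity. Hence
$g_\xi(h_\xi(y))=y$ and $h_\xi(g_\xi(y))=y$ for $y\in D_2$. By \eqref{step},
\[
h_\xi\circ f_{\xi^-}=T\circ h_{\xi^-}\quad\text{on }D_{1/2}.
\]
In particular, $h_0(0)$ is fixed by $T$, so $h_0(0)=0$. Thus
$(\xi,y)\mapsto(\xi,h_\xi(y))$ is a homeomorphism between neighborhoods of
$0$, and it conjugates $f$ to $T$.
\end{proof}

\noindent{\bf Remark.} The injectivity assumptions cannot be omitted, even in
the plane. The map $(x,y)\mapsto(x/2,y^3)$ is one-to-one, but its derivative
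at $0$ is not, so the two are not conjugate. For parabolic equations,
injectivity is provided by backward uniqueness.

\begin{cor}\label{conv}
Let $A>0$ be self-adjoint with compact inverse, and let $1/2<\alpha<1$. Let
$F$ be a $C^1$ map from a neighborhood of $0$ in $\mathcal D(A^\alpha)$ into
$H$, such that $F(0)=0$ and $\|F'(u)w\|\le C\|A^{1/2}w\|$. Suppose that
$\sigma(A-F'(0))\cap i\R=\emptyset$. Then for each $t>0$ the time-$t$ maps of
the two equations \eqref{intro} are topologically conjugate near $0$ in
$\mathcal D(A^\alpha)$.
\end{cor}

\begin{proof}
The nonlinear time-$t$ map $f$ is of class $C^1$ near $0$, and
$T=f'(0)=e^{-t(A-F'(0))}$; see \cite[Section~3.4]{He}. This semigroup is
analytic, so $\sigma(T)\cap\T=\emptyset$.

Let $w$ be the difference of two small solutions, or a solution of the linear
equation. Then $w'+Aw=\phi$ with $\|\phi\|\le C\|A^{1/2}w\|$. The variation of
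constants formula and the singular Gronwall inequality give
$\|A^\alpha w(t)\|\le C_t\|A^{1/2}w(0)\|$. The embedding
$\mathcal D(A^\alpha)\subset\mathcal D(A^{1/2})$ is compact, so $f$ is
completely continuous.

For injectivity we recall the argument of \cite{BT}. As long as $w\ne0$, the
quotient $\Lambda=\|A^{1/2}w\|^2/\|w\|^2$ satisfies
\[
\Lambda'=\frac{2\langle(A-\Lambda)w,\ \phi-(A-\Lambda)w\rangle}{\|w\|^2}
\le\frac{C^2}2\Lambda,\qquad
(\log\|w\|)'\ge-\Lambda-C\sqrt\Lambda .
\]
Hence $w$ cannot vanish in finite time unless $w(0)=0$. Thus $f$ and $T$ are
one-to-one, and Theorem~\ref{main2} applies.
\end{proof}

Finally, consider the Navier--Stokes equations in dimension two or three, with
a steady force in $L_2$. The domain may be a smooth bounded domain with the
no-slip condition, or a torus with the zero mean condition. Let $A$ be the
Stokes operator, let $\mathbb P$ be the Leray projection, and let
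$u_*\in\mathcal D(A)$ be a steady state. Perturbations of $u_*$ satisfy
\eqref{intro} with
\[
F(u)=-\mathbb P\,(u_*\cdot\nabla u+u\cdot\nabla u_*+u\cdot\nabla u).
\]
For $3/4<\alpha<1$ we have $\mathcal D(A^\alpha)\subset L_\infty\cap W^{1,3}$
and $\mathcal D(A^{1/2})\subset L_6$. So $F$ satisfies the assumptions of
Corollary~\ref{conv}. Therefore, if the linearized operator at $u_*$ has no
eigenvalues on the imaginary axis, then each time-$t$ map of the
Navier--Stokes equations is topologically conjugate near $u_*$ to its
linearization.

\end{document}
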